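\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}

\title{Homotopy groups of $\Hom$ complexes of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dochtermann used a long exact sequence to show that
$\pi_i(\Hom_*(T,G))\cong[T,\Omega^iG]$ for every finite pointed graph $T$.
We study how far finiteness can be dropped. For countable $T$, we prove that
his comparison map is bijective for all $G$ if and only if the quotient map
$T\to T/A$ is null-homotopic for some finite set $A$ of vertices. Using paths
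that carry their lengths, we obtain a long exact sequence and a description
of the homotopy groups of $\Hom(T,G)$ for every $T$, pointed or not, and at
every basepoint. This description counts maps of bounded length. The
restriction is vacuous exactly when $T$ has finitely many components, each of
finite diameter, and we prove that no choice of loop graph works beyond this
range. We also prove that no single path graph gives the full fiber sequence
for all $T$.
\end{abstract}

\section{Introduction}

In \cite{DocHom}, Dochtermann developed the theory of $\times$-homotopy of
graph maps and identified the set $[T,G]$ of homotopy classes with the set of
components of the complex $\Hom(T,G)$. In \cite{DocGro} he treated the higher
homotopy groups. To a pointed graph $G$ he attached a path graph $G^I$ and a
loop graph $\Omega G$. For a \emph{finite} pointed graph $T$ he proved that
the endpoint map $G^I\to G$ induces a long exact sequence of homotopy groups
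of pointed $\Hom$ complexes, and deduced that
\begin{equation}\label{eq:doc}
\pi_i\big(\Hom_*(T,G)\big)\cong[T,\Omega^iG].
\end{equation}
The parallel problem for the cartesian product, raised in \cite{BBLL}, was
settled by Carranza and Kapulkin \cite{CK}.

Dochtermann and Schultz \cite{DS} extended this circle of ideas from spheres
to finite complexes with group actions. Matsushita \cite{MatLoop} constructed
loop graphs and homotopy pullbacks for box complexes, which do not need a
looped basepoint. In both papers the source graph $T$ is finite. For
simplicial complexes, path and loop objects were studied by Grandis
\cite{Gra}, who distinguished bounded from unbounded homotopies, and by Lupton
and Scott \cite{LS}. The endpoint map of Grandis's path complex is shown in
\cite{FGMV} to have the lifting property for finite complexes.

In this paper $T$ is allowed to be infinite. There is still a natural map
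$\theta_i$ from the left side of \eqref{eq:doc} to the right side. Call $T$
\emph{almost contractible} if the quotient map $T\to T/A$ is null-homotopic
for some finite set $A$ of vertices. Our main result, Theorem~\ref{thm:main},
says that $\theta_i$ is bijective for all $G$ whenever $T$ is almost
contractible, and that for countable $T$ this condition is also necessary.
Thus \eqref{eq:doc} holds for infinite complete graphs and fails for the Rado
graph. For uncountable $T$ we obtain a sufficient condition and a necessary
one, but not a characterization.

We then ask what other path and loop graphs can achieve. If each path carries
its length, as in \cite{LS}, the maps of bounded length form a union of
components. On these components we get a long exact sequence for every graph
$T$ and every map of targets (Theorem~\ref{thm:les}). We also get a formula
for $\pi_i(\Hom(T,G),f)$ with no hypothesis on $T$, $G$ or $f$
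(Corollary~\ref{cor:groups}). The formula takes the shape \eqref{eq:doc}
precisely when $T$ is \emph{bounded}, that is, has finitely many components,
each of finite diameter. Dochtermann's own sequence extends to locally finite
$T$, and to any given $T$ if transfinite paths are allowed
(Proposition~\ref{prop:kappa}).

One would like a single loop graph and a single path graph that serve every
$T$ without these qualifications. We prove that neither exists. There is a
graph $G$ on ten vertices such that, for each unbounded $T$, no graph can
replace $\Omega^iG$ naturally in \eqref{eq:doc} (Theorem~\ref{thm:noloop}).
There is a graph on nine vertices over which no path graph gives the fiber
sequence for all $T$ (Theorem~\ref{thm:nopath}).

Sections 2 and 3 contain definitions and topological tools. The main result is
proved in Section 4. Section 5 constructs the long exact sequences, following
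the method of \cite{DocGro}, and Section 6 contains the two nonexistence
theorems. Section 7 records what is left open.

\section{Basic objects}

A \emph{graph} $G$ is a set $V(G)$, of any cardinality, with a symmetric
relation $\sim$. A vertex with $v\sim v$ is \emph{looped}, and $G$ is
\emph{reflexive} if all its vertices are looped. Products are categorical. We
regard $\N=\{0,1,\dots\}$ as the reflexive ray. Thus $u\sim v$ in $\N^i$ means
$\|u-v\|\le1$, where $\|\cdot\|$ is the maximum norm.

To treat pointed and unpointed graphs together, we let each graph carry a set
of \emph{marked} vertices, empty unless specified. A \emph{graph map} must
preserve adjacency and send marked vertices to marked vertices. A
\emph{pointed} graph has exactly one marked vertex, which is looped. The
basepoints of pointed graphs $T$ and $G$ are called $x$ and $y$. Adding a
disjoint basepoint to an unmarked graph $T$ gives $T_*$. We always assume that
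each vertex of a source graph $T$ has a neighbor, possibly itself. A vertex
without neighbors would only contribute a simplex as a factor of the $\Hom$
complex.

For functions $f,g:V(T)\to V(G)$, write $f\sim g$ if $f(s)\sim g(t)$ whenever
$s\sim t$. This relation respects composition:
\begin{equation}\label{eq:comp}
f\sim f'\ \text{ and }\ g\sim g'\quad\Longrightarrow\quad gf\sim g'f'.
\end{equation}

\begin{defn}
Let $X(T,G)$ be the reflexive graph whose vertices are the graph maps
$T\to G$, with the relation $\sim$. A \emph{$\times$-homotopy} of length $m$,
or simply a homotopy, is a walk $f_0\sim\dots\sim f_m$ in $X(T,G)$. The set of
components of $X(T,G)$ is denoted $[T,G]$.
\end{defn}

Choose a neighbor $t'$ of $t$ and consider the walk
$f_0(t),f_1(t'),f_2(t),\dots$. It shows that \emph{every vertex of $f_0(T)$
lies within distance $m$ of $f_m(T)$}.

The next observation turns a homotopy of any length into a single step. It is
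the key to Theorems~\ref{thm:main} and~\ref{thm:nopath}.

\begin{lemma}\label{lem:shift}
Let $\id=h_0\sim h_1\sim\dots\sim h_m$ be a homotopy of self-maps of a graph,
with $m\ge1$. Put $W=h_{m-1}\cdots h_1h_0$ and $U=h_0h_1\cdots h_{m-1}$. Then
$W\sim h_mW$ and $U\sim Uh_m$.
\end{lemma}

\begin{proof}
Since $h_0=\id$, we have $h_mW=h_m\cdots h_1$ and $Uh_m=h_1\cdots h_m$.
Compare these with $W$ and $U$ factor by factor, using \eqref{eq:comp}.
\end{proof}

\begin{defn}
A graph is \emph{bounded} if it has finitely many components and each has
finite diameter.
\end{defn}

Every adjacency-preserving map from a bounded graph to $\N$ has finite image.
An unbounded graph has such a map \emph{onto} $\N$, and a prescribed vertex
can be sent to $0$. To see this, use a distance function on a component of
infinite diameter, or else send infinitely many components to distinct
integers.

\begin{defn}
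Let $G$ be pointed and $i\ge1$. The \emph{support} of a function
$\gamma:\N^i\to V(G)$ is $\{u:\gamma(u)\ne y\}$. We call $\gamma$ a
\emph{cube} if its support is finite and contains no point with a zero
coordinate. The graph $\Omega^iG$ has the cubes as vertices, with the relation
$\sim$ on functions. It is pointed by the constant cube.
\end{defn}

This is the $i$-th iterate of the loop graph $\Omega G=\Omega^1G$ of
\cite{DocGro}. The path graph $G^I$ is defined in the same way from the
eventually constant functions $\gamma:\N\to V(G)$ with $\gamma(0)=y$.

\section{$\Hom$ complexes}

The poset $\Hom(T,G)$ consists of the functions $\eta$ from $V(T)$ to the
nonempty subsets of $V(G)$ with two properties. If $s\sim t$, each vertex of
$\eta(s)$ is adjacent to each vertex of $\eta(t)$. If $t$ is marked, so is
every vertex of $\eta(t)$. The order is pointwise inclusion, and the minimal
elements are the graph maps. For pointed graphs we write $\Hom_*(T,G)$ and use
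the constant map as basepoint. Topological terms refer to order complexes.

Let $\Delta H$ denote the simplicial complex of finite cliques of looped
vertices of a graph $H$. The following lemma is standard; compare
\cite{DocHom,MatSet}.

\begin{lemma}\label{lem:clique}
Let $\mathcal P\subseteq\Hom(T,G)$ be closed downwards, and let $X$ be the
subgraph of $X(T,G)$ induced by the graph maps in $\mathcal P$. Suppose that
the pointwise union of each nonempty finite clique of $X$ belongs to
$\mathcal P$. Then taking unions gives a natural homotopy equivalence
$\Delta X\to\mathcal P$.
\end{lemma}

\begin{proof}
The graph maps below a given $\eta\in\mathcal P$ form a nonempty clique. The
faces of $\Delta X$ with union at most $\eta$ therefore form a full simplex,
possibly infinite. Apply Quillen's Theorem A \cite{Qui}.
\end{proof}

All subposets used below satisfy these hypotheses, and we pass freely between
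them and the corresponding graphs of maps.

\begin{lemma}\label{lem:compress}
Let $Y$ be an induced subgraph of a reflexive graph $X$. Suppose that for each
finite induced subgraph $K\subseteq X$, the inclusion $K\to X$ is homotopic to
a map into $Y$ through maps that send $K\cap Y$ into $Y$. Then
$\Delta Y\to\Delta X$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Adjacent maps $K\to X$ induce contiguous simplicial maps. The linear homotopy
between them keeps $\Delta(K\cap Y)$ in $\Delta Y$. Every map
$(D^n,\partial D^n)\to(\Delta X,\Delta Y)$, $n\ge0$, has image in some
$\Delta K$, so it can be deformed into $\Delta Y$ as a map of pairs. Apply
Whitehead's theorem.
\end{proof}

For a poset map $\psi:\mathcal P\to\mathcal Q$, the \emph{fiber} over $\alpha$
is $\psi^{-1}(\le\alpha)$. We say that $\psi$ satisfies \emph{condition (B)}
if the inclusion of the fiber over $\alpha$ into the fiber over $\alpha'$ is a
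homotopy equivalence whenever $\alpha\le\alpha'$.

\begin{thm}[Quillen's Theorem B \cite{Qui}]\label{thm:B}
If $\psi$ satisfies condition (B), each fiber of $\psi$ is canonically
homotopy equivalent to the homotopy fiber. Hence for
$\beta\in\psi^{-1}(\le\alpha)$ there is a long exact sequence
\[
\cdots\to\pi_{i+1}(\mathcal Q,\alpha)\to\pi_i(\psi^{-1}(\le\alpha),\beta)
\to\pi_i(\mathcal P,\beta)\to\pi_i(\mathcal Q,\alpha)\to\cdots.
\]
\end{thm}

Conversely, if the canonical maps from the fibers to the homotopy fibers are
all equivalences, then (B) holds. Dochtermann proves (B) for
$\Hom_*(T,G^I)\to\Hom_*(T,G)$ when $T$ is finite. We need the case in which
$T$ is a looped vertex with a disjoint basepoint.

\begin{thm}[{\cite[Section 4]{DocGro}}]\label{thm:doc}
For every pointed graph $H$ and every $j\ge0$, the connecting map
$\pi_{j+1}(\Delta H)\to\pi_j(\Delta\Omega H)$ is a natural bijection. In
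particular $\pi_i(\Delta H)\cong\pi_0(\Delta\Omega^iH)$, where the group law
on the right is concatenation.
\end{thm}

Let $T$ and $G$ be pointed. Call a map $F:T\to\Omega^iG$ \emph{uniform} if the
supports of all the cubes $F(t)$ lie in one finite set. Exchanging the two
variables identifies the subgraph of $X(T,\Omega^iG)$ induced by the uniform
maps with the looped part of $\Omega^iX(T,G)$. By Theorem~\ref{thm:doc},
$\pi_i(\Hom_*(T,G))$ is naturally the set of uniform maps modulo homotopies
through uniform maps. Forgetting uniformity defines
\[
\theta_i:\pi_i\big(\Hom_*(T,G)\big)\longrightarrow[T,\Omega^iG].
\]
For finite $T$ every map is uniform, and $\theta_i$ is the isomorphism
\eqref{eq:doc}.

\section{Almost contractible graphs and the main result}

Throughout this section $T$ is pointed. For $x\in A\subseteq V(T)$, let $T/A$
be obtained by identifying $A$ to a single basepoint. Its edges are the images
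of the edges of $T$. Write $q_A:T\to T/A$ for the quotient map.

\begin{defn}
The set $A$ is \emph{null} if $q_A$ is homotopic to the constant map. The
graph $T$ is \emph{almost contractible} if it has a finite null set. An
\emph{exhaustion} of $T$ is a sequence $x\in A_0\subseteq A_1\subseteq\cdots$
with union $V(T)$.
\end{defn}

A superset of a null set is null. Hence every exhaustion of an almost
contractible graph contains a null set. If $A$ is null by a homotopy of length
$m$, every vertex of $T$ is within distance $m$ of $A$. So almost contractible
graphs are bounded.

\begin{example}\label{ex:main}
If every vertex of $T$ has a neighbor in $A$, then $q_A$ is adjacent to the
constant map. Thus $T_*$ is almost contractible when $T$ is an infinite
complete graph, or the Kneser graph of $k$-subsets of an infinite set. These
graphs have infinite chromatic number, so they admit no map to a finite
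loopless graph.

Now let $R$ be the Rado graph, and let $A\subseteq V(R_*)$ be finite and
contain the basepoint. Take $t\in V(R)$ and a vertex $w\ne q_A(t)$ of $R_*/A$.
The extension property of $R$ gives a neighbor $t'\notin A$ of $t$ such that
$q_A(t')$ is not adjacent to $w$. Therefore $q_A$ is adjacent to no other map.
So $R_*$ is bounded but not almost contractible.
\end{example}

We begin with sufficiency, which holds in every cardinality.

\begin{prop}\label{prop:suff}
If every exhaustion of $T$ contains a null set, then $\theta_i$ is bijective
for every pointed graph $G$ and every $i\ge1$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:compress} to the uniform maps inside
$X(T,\Omega^iG)$. Given a finite subgraph $K$, the sets
\[
A_n=\{t: F(t)(u)=y\text{ for all }F\in K\text{ and all }u\text{ with }\|u\|\ge n\}
\]
form an exhaustion. Choose $n$ so large that $A_n$ is null and that the
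uniform members of $K$ are supported in $\{\|u\|<n\}$. Let
$q_{A_n}=h_0\sim\dots\sim h_m$ be a homotopy to the constant map.

For $F\in K$ and $\|u\|\ge n$, the map $t\mapsto F(t)(u)$ descends to a map
$\bar F_u:T/A_n\to G$. If $F\sim F'$ and $u\sim u'$, with both norms at least
$n$, then $\bar F_u\sim\bar F'_{u'}$. For $0\le s\le m$ define
\[
F^s(t)(u)=\begin{cases}
F(t)(u)&\text{if }\|u\|\le n,\\
\bar F_u\big(h_{\min(s,\|u\|-n)}(t)\big)&\text{if }\|u\|\ge n.
\end{cases}
\]
The two formulas agree when $\|u\|=n$. Each $F^s(t)$ is a cube, because its
values are taken from finitely many cubes at the same argument $u$, and
$F^s(x)$ is constant. Any two adjacent points of $\N^i$ are covered by the
same formula. So \eqref{eq:comp} gives $F^s\sim(F')^{s'}$ whenever $F\sim F'$
and $|s-s'|\le1$. Finally, $F^0=F$, the map $F^m$ is supported in
$\{\|u\|<n+m\}$, and $F^s=F$ if $F\in K$ is uniform.
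\end{proof}

For the converse we work with self-maps of $T$ modulo finite sets. For
functions $f,g:V(T)\to V(T)$ fixing $x$, write $f\approx g$ if
$q_Bf\sim q_Bg$ for some finite set $B\ni x$. We call $B$ a \emph{witness}.
Any larger finite set is also a witness. A \emph{near-map} is a function with
$f\approx f$. Let $\simeq$ be the equivalence relation on near-maps generated
by $\approx$. We use three facts.

\begin{itemize}
\item[(N1)] \emph{If $f\approx f'$ and $g\approx g'$, then
$gf\approx g'f'$.} Let $B$ and $C$ be the respective witnesses, and let
$t\sim t'$. There is an edge $w\sim w'$ with $q_Bw=q_Bf(t)$ and
$q_Bw'=q_Bf'(t')$. Moreover $q_Cg(w)\sim q_Cg'(w')$. It follows that
$C\cup g(B)\cup g'(B)$ is a witness for $gf\approx g'f'$.

\item[(N2)] \emph{If $f\approx g$ are near-maps and $e(t)\in\{f(t),g(t)\}$ for
every $t$, then $e$ is a near-map and $e\approx f$.} Use a common witness for
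$f\approx f$, $f\approx g$ and $g\approx g$.

\item[(N3)] \emph{If $\id$ is $\simeq$-equivalent to the constant map, then
$T$ is almost contractible.} Compose the chain of near-maps with $q_B$, where
$B$ is a common witness for all the relations involved.
\end{itemize}

\begin{lemma}\label{lem:delete}
Let $\psi$ and $\chi$ be near-maps with $\chi\simeq\id$. Let
$D\subseteq V(T)$, and suppose that $\chi(t)=x$ whenever $\psi(t)\in D$. Then
there is a near-map $\psi'\simeq\psi$ with image in
$(\psi(V(T))\setminus D)\cup\{x\}$.
\end{lemma}

\begin{proof}
Choose near-maps $\id=k_0\approx\dots\approx k_r=\chi$ with $r\ge1$, and put
$W=k_{r-1}\cdots k_0$. By (N1), $W$ is a near-map and $W\simeq\id$. The proof
of Lemma~\ref{lem:shift}, with (N1) in place of \eqref{eq:comp}, gives
$W\approx\chi W$. Hence $\psi W\approx\psi\chi W$. Define
\[
\psi'(t)=\begin{cases}
\psi W(t)&\text{if }\psi W(t)\notin D,\\
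\psi\chi W(t)&\text{if }\psi W(t)\in D.
\end{cases}
\]
In the second case $\chi W(t)=x$, so $\psi'(t)=x$. By (N2), $\psi'$ is a
near-map and $\psi'\approx\psi W\simeq\psi$.
\end{proof}

Fix $i\ge1$. Let $Q_k=\{0,\dots,2k\}^i\subseteq\N^i$, with center
$o=(k,\dots,k)$. Its \emph{boundary} consists of the points with a coordinate
equal to $0$ or $2k$. Let $\Sigma_k(T,A)$ be the quotient of $T\times Q_k$ in
which all $(t,u)$ with $t\in A$ or $u$ on the boundary are identified to a
basepoint $y$. Write $[t,u]$ for the class of $(t,u)$.

A short homotopy in $\Sigma_k(T,A)$ need not stay near the center. A vertex
can enter $y$ and then leave it close to the boundary of $Q_k$. In the next
proof we use Lemma~\ref{lem:delete} to discard such vertices one step at a
time.

\begin{lemma}\label{lem:desuspend}
Let $A\ni x$ be finite and let $k\ge m+2$. Suppose that the map
$T\to\Sigma_k(T,A)$, $t\mapsto[t,o]$, is joined to the constant map by a
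homotopy of length $m$. Then $T$ is almost contractible.
\end{lemma}

\begin{proof}
Let $\Phi_0,\dots,\Phi_m$ be the homotopy. If $\Phi_j(t)\ne y$, write it
uniquely as $[h_j(t),u_j(t)]$. If $\Phi_j(t)=y$, put $h_j(t)=x$. Call $(t,j)$
\emph{live} if $\Phi_j(t)\ne y$ and $\|u_j(t)-o\|\le j$.

Suppose that $(v,j)$ is live, $v\sim w$ and $|j-j'|\le1$. Since $k\ge m+2$, no
neighbor of $u_j(v)$ lies on the boundary of $Q_k$. The relation
$\Phi_j(v)\sim\Phi_{j'}(w)$ therefore has two consequences:
\begin{itemize}
\item[(i)] $q_Ah_j(v)\sim q_Ah_{j'}(w)$;
\item[(ii)] if $j'=j+1$, then either $(w,j')$ is live or $\Phi_{j'}(w)=y$.
\end{itemize}
Define $g_j(t)=h_j(t)$ if $(t,j)$ is live, and $g_j(t)=x$ otherwise. Put
\[
V_s=\{t:(t,j)\text{ is live for all }j\le s\}.
\]
Then $V_0=V(T)\setminus A$ and $V_m=\emptyset$. We construct near-maps
$\psi_s\simeq\id$ with image in $V_s\cup\{x\}$ for $0\le s\le m$. The near-map
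$\psi_m$ is then constant, and (N3) finishes the proof.

Take $\psi_0=g_0$, which fixes $V_0$ and sends $A$ to $x$. Suppose that
$\psi=\psi_s$ has been constructed and that $s<m$. We claim that
\begin{equation}\label{eq:claim}
g_j\psi\approx g_{j'}\psi\qquad\text{for }j,j'\le s+1\text{ with }|j-j'|\le1.
\end{equation}
Let $B\supseteq A$ be a witness for $\psi\approx\psi$, and put
$B'=B\cup\bigcup_lh_l(B)$. Let $t\sim t'$, $v=\psi(t)$ and $v'=\psi(t')$, so
that $q_Bv\sim q_Bv'$. We show that $q_{B'}g_j(v)\sim q_{B'}g_{j'}(v')$. Up to
symmetry there are three cases.

If $v,v'\in B$, both sides are the basepoint, which is looped.

If $v\notin B$ and $v'\in B$, the right side is the basepoint and $v$ has a
neighbor $w\in B$. If $(v,j)$ is not live, the left side is also the
basepoint. If it is live, apply (i) to $v$ and $w$ and note that
$h_{j'}(w)\in B'$.

If $v,v'\notin B$, then $v\sim v'$ and both lie in $V_s$. By (ii), $g_l$ and
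$h_l$ agree on $v$ and on $v'$ for all $l\le s+1$. If $(v,j)$ or $(v',j')$ is
live, apply (i). Otherwise both sides are the basepoint.

This proves \eqref{eq:claim}. Hence $\chi=g_{s+1}\psi$ is a near-map, and
$\chi\simeq g_0\psi=\psi\simeq\id$. Moreover $\chi(t)=x$ whenever $\psi(t)$
lies in $D=V_s\setminus V_{s+1}$. Lemma~\ref{lem:delete} now provides
$\psi_{s+1}$.
\end{proof}

\begin{thm}\label{thm:main}
For a countable pointed graph $T$ the following are equivalent.
\begin{itemize}
\item[(a)] $T$ is almost contractible.
\item[(b)] The map $\theta_i:\pi_i(\Hom_*(T,G))\to[T,\Omega^iG]$ is bijective
for every pointed graph $G$ and every $i\ge1$.
\item[(c)] There is an $i\ge1$ such that $\theta_i$ is surjective for every
countable pointed graph $G$.
\end{itemize}
The implication from (a) to (b) holds for $T$ of any cardinality.
\end{thm}

\begin{proof}
Proposition~\ref{prop:suff} shows that (a) implies (b), and (b) clearly
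implies (c). Assume (c). Choose an exhaustion of $T$ by finite sets $A_k$, and
let $G$ be the wedge of the graphs $\Sigma_k(T,A_k)$ for $k\ge1$. Choose
pairwise disjoint translates $c_k+Q_k\subseteq\N^i$. Define
\[
F(t)(c_k+u)=[t,u]\in\Sigma_k(T,A_k)\qquad\text{for }u\in Q_k,
\]
and let $F(t)$ take the value $y$ elsewhere. Each $t$ lies in $A_k$ for all
large $k$, so $F(t)$ is a cube. Two adjacent points of $\N^i$ either lie in
one translate or are both sent to $y$ by every $F(t)$. Thus $F$ is a pointed
graph map $T\to\Omega^iG$.

By (c), $F$ is joined to a uniform map $F'$ by a homotopy of some length $m$.
Choose $k\ge m+2$ such that the center of $c_k+Q_k$ lies outside the supports
of all the cubes $F'(t)$. Evaluate the homotopy at this center, and retract
$G$ onto $\Sigma_k(T,A_k)$ by collapsing the other summands. The result is a
homotopy of length $m$ from $t\mapsto[t,o]$ to the constant map.
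Lemma~\ref{lem:desuspend} gives (a).
\end{proof}

\section{Long exact sequences for arbitrary $T$}

We now let each path carry its length. Graphs in this section have arbitrary
marks, so the pointed and unpointed cases are both included.

\begin{defn}
Let $p:H\to G$ be a graph map. The vertices of $P_p$ are the triples
$(n,v,\gamma)$, where $n\in\N$, $v\in V(H)$, and $\gamma:\N\to V(G)$ is
constant on $[n,\infty)$ with $\gamma(0)=p(v)$. Two triples are adjacent if
all three entries are. A triple is marked if $v$ and all values of $\gamma$
are marked. We call $n$ its \emph{length}. The \emph{endpoint map}
$e:P_p\to G$ sends $(n,v,\gamma)$ to $\gamma(n)$.
\end{defn}

We identify $H$ with the subgraph of triples of length $0$, on which $e=p$.
Let $\Hom^b(T,P_p)$ consist of those $\eta$ for which the lengths occurring in
the sets $\eta(t)$ are bounded. If $\eta\le\eta'$ and $s\sim t$, every length
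in $\eta'(t)$ is within $1$ of every length in $\eta(s)$. So $\Hom^b(T,P_p)$
is a union of components of $\Hom(T,P_p)$, and it is the whole complex if $T$
is bounded.

\begin{thm}\label{thm:les}
Let $T$ be any graph and $p:H\to G$ any graph map. The inclusion
$\Hom(T,H)\to\Hom^b(T,P_p)$ is a homotopy equivalence, and the map
$e_T:\Hom^b(T,P_p)\to\Hom(T,G)$ induced by $e$ satisfies condition (B). Hence
for all $\alpha\in\Hom(T,G)$ and $\beta\in e_T^{-1}(\le\alpha)$ there is a
long exact sequence
\begin{multline*}
\cdots\to\pi_{i+1}\big(\Hom(T,G),\alpha\big)\to
\pi_i\big(e_T^{-1}(\le\alpha),\beta\big)\\
\to\pi_i\big(\Hom(T,P_p),\beta\big)\to\pi_i\big(\Hom(T,G),\alpha\big)\to\cdots,
\end{multline*}
in which $\Hom(T,P_p)$ is to be read as $\Hom^b(T,P_p)$ when $i=0$. If $p$ is
the inclusion of the basepoint of a pointed graph, then $\Hom^b(T,P_p)$ is
contractible.
\end{thm}

\begin{proof}
Define self-maps of $P_p$ by
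\[
r_s(n,v,\gamma)=\big(\min(n,s),\,v,\,\gamma(\min(\,\cdot\,,s))\big).
\]
They fix $H$ and satisfy $r_s\sim r_{s+1}$, and $r_0$ has image $H$. On a
finite set of maps $T\to P_p$ with lengths at most $N$, composition with
$r_N,\dots,r_0$ is a homotopy as in Lemma~\ref{lem:compress}. This proves the
first assertion. The last one follows, since $\Hom(T,H)$ is then a point.

For (B), it suffices to show that the fiber over $g$ includes into the fiber
over $\alpha$ by an equivalence whenever $g\le\alpha$ is a graph map. Indeed,
for $\alpha\le\alpha'$ one can use the same $g$ for both.

Let $K$ be a finite set of maps in the fiber over $\alpha$, with lengths at
most $N$. First replace every length $n$ by $\max(n,s)$, for $s=0,\dots,N+1$
in turn. This is a homotopy that changes no path. Then, in each path $\gamma$
assigned to a vertex $t$, replace $\gamma(a)$ by $g(t)$ for all $a\ge N+1$.
This is a single step of a homotopy. To check it, let $t\sim t'$ and
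$a\sim a'$. If $a,a'\le N$, nothing has changed. Otherwise $a,a'\ge N$, so the
old and new values lie in $\alpha(t)$ and $\alpha(t')$ respectively, and are
adjacent. Marks are preserved because $g$ preserves them. The resulting maps
lie over $g$, and maps that started over $g$ remain there throughout.
Lemma~\ref{lem:compress} gives (B), and Theorem~\ref{thm:B} gives the
sequence.
\end{proof}

\begin{defn}
For a graph $G$ and $i\ge1$, the vertices of $\Lambda^iG$ are the pairs
$(n,\gamma)$, where $n\in\N$ is the \emph{length} and $\gamma:\N^i\to V(G)$ is
constant outside $\{1,\dots,n-1\}^i$. Two pairs are adjacent if both entries
are. A pair is marked if all values of $\gamma$ are marked. Define
$b:\Lambda^iG\to G$ by $b(n,\gamma)=\gamma(0)$. A \emph{lift} of $f:T\to G$ is
a graph map $F:T\to\Lambda^iG$ with $bF=f$. Let $[T,\Lambda^iG]_f$ be the set
of lifts modulo homotopies through lifts.
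\end{defn}

As before, boundedness of the lengths of a lift depends only on its class. For
pointed $G$, let $\Lambda^i_yG=b^{-1}(y)$. Its marked vertices are the
constant cubes of all lengths. The complex $\Delta\Lambda^1_yG$ is the
simplicial loop space that Lupton and Scott \cite{LS} associate with
$\Delta G$.

\begin{cor}\label{cor:groups}
For all graphs $T$ and $G$, every graph map $f:T\to G$ and every $i\ge1$,
\[
\pi_i\big(\Hom(T,G),f\big)\cong
\big\{\text{classes of bounded length in }[T,\Lambda^iG]_f\big\}.
\]
All classes have bounded length if and only if $T$ is bounded. In particular,
for pointed $G$ and bounded pointed $T$,
\[
\pi_i\big(\Hom_*(T,G)\big)\cong[T,\Lambda^i_yG].
\]
\end{cor}

\begin{proof}
Point $X=X(T,G)$ at $f$. Forgetting lengths sends a lift of bounded length to
a looped vertex of $\Omega^iX$, and preserves adjacency. Every looped vertex
of $\Omega^iX$, and every edge between two such vertices, arises in this way:
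assign a large constant length. Two lifts of bounded length with the same
image are homotopic, as one sees by replacing $n$ with $\max(n,s)$ for
$s=0,1,\dots$ until the lengths agree. So the classes of bounded length
correspond to $\pi_0(\Delta\Omega^iX)$, and Theorem~\ref{thm:doc} applies.

If $T$ is bounded, so are the lengths of every lift. If not, choose an
unbounded adjacency-preserving map $n:T\to\N$, and send $t$ to the constant
function with value $f(t)$ and length $n(t)$. This lift has unbounded length.
\end{proof}

For any one given $T$, we can also obtain a long exact sequence on all
components. Let $\kappa$ be an infinite regular cardinal. Regard it as the
reflexive graph on the ordinals $a<\kappa$ with edges $a\sim a+1$. For pointed
$G$, let $G^{I(\kappa)}$ be the graph of those functions
$\gamma:\kappa\to V(G)$ with $\gamma(0)=y$ that admit a finite set of
successor ordinals, called \emph{jumps}, such that $\gamma(a)=\gamma(a')$
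whenever $(a,a']$ contains no jump. It is pointed by the constant function,
and taking eventual values gives a map $\varphi:G^{I(\kappa)}\to G$. For
$\kappa=\omega$ this is the endpoint map $G^I\to G$.

\begin{prop}\label{prop:kappa}
Let $T$ be a pointed graph in which every vertex other than $x$ has fewer than
$\kappa$ neighbors. Then
$\varphi_T:\Hom_*(T,G^{I(\kappa)})\to\Hom_*(T,G)$ satisfies condition (B). In
particular, the long exact sequence of \cite{DocGro} holds for all locally
finite $T$. If $T$ is finite, $\Hom_*(T,G^{I(\kappa)})$ is contractible.
\end{prop}

\begin{proof}
As in Theorem~\ref{thm:les}, take a graph map $g\le\alpha$ and a finite set
$K$ of maps in the fiber over $\alpha$. For $t\ne x$, regularity gives
$M(t)<\kappa$ beyond all jumps of the paths $F(s)$ with $F\in K$ and with
$s\sim t$ or $s=t$. Replace $F(t)(a)$ by $g(t)$ for all $a>M(t)$, and leave
$F(x)$ alone. If $a>M(t)$, $s\sim t$ and $a'\sim a$, then $a'\ge M(t)$. The
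old and new values at $(s,a')$ then lie in $\alpha(s)$ and are adjacent to
$g(t)$. So the replacement is one step of a homotopy. It ends over $g$ and
fixes the maps already over $g$. Lemma~\ref{lem:compress} gives (B).

If $T$ is finite, a finite set of maps involves only finitely many jumps
$a_1<\dots<a_l$. The truncations $r_a\gamma=\gamma(\min(\,\cdot\,,a))$ satisfy
$r_a\sim r_{a+1}$. On the paths involved, $r_{a_l}$ is the identity and
$r_{a_j-1}=r_{a_{j-1}}$, where $a_0=0$. Thus $r_{a_l},\dots,r_{a_1},r_0$
contract these maps to the constant map, and Lemma~\ref{lem:compress} applies
again.
\end{proof}

\section{Two obstructions}

We first show that the boundedness hypothesis in Corollary~\ref{cor:groups}
cannot be weakened by any change of loop graph.

\begin{thm}\label{thm:noloop}
Let $G$ be the reflexive graph obtained by gluing the octahedron $K_{2,2,2}$
to a $5$-cycle at the basepoint $y$. Let $T$ be an unbounded pointed graph and
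let $i\ge1$. Then there is no graph $Z$, with any marking, that admits
bijections
\[
[S,Z]\cong\pi_i\big(\Hom_*(S,G)\big)
\]
natural in $S$, as $S$ ranges over $T$ and the finite pointed graphs. In
particular, $\theta_i$ is not bijective for $T$ and $G$.
\end{thm}

\begin{proof}
Write $\Pi(S)=\pi_i(\Hom_*(S,G))$, and suppose that $Z$ exists.

\emph{Step 1: a bound on distances in $Z$.} Since $G$ is finite, a uniform map
$T\to\Omega^iG$ has finite image. So each element of $\Pi(T)$ is pulled back
from a finite pointed graph. By naturality, every map $T\to Z$ is homotopic to
a map with finite image.

For the one-vertex pointed graph $S$, the set $\Pi(S)$ is a point. So $Z$ has
a looped marked vertex $z$, and all such vertices lie in one component $Z'$ of
the subgraph induced by the looped vertices. We claim that the distance from
$z$, measured in $Z$, is bounded on $Z'$. Otherwise there is a walk
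$\N\to Z'$ starting at $z$ on which this distance is unbounded. Compose it
with a surjection $T\to\N$ that preserves adjacency and sends $x$ to $0$. The
image of the composite is not within bounded distance of any finite set. So
the composite is not homotopic to a map with finite image, a contradiction.
Hence there is an $r\ge2$ such that any two vertices of $Z'$ are joined in $Z$
by a walk of length exactly $r$.

\emph{Step 2: cycles in $\Omega^iG$.} Let $S$ be a pointed reflexive cycle and
let $\xi\in\Pi(S)=[S,\Omega^iG]$. The corresponding map $S\to Z$ has image in
$Z'$. It therefore extends to the finite graph $S'$ obtained by attaching to
$S$ a new loopless path of length $r$ from each vertex to the basepoint. By
naturality $\xi$ extends to $S'$. Thus $\xi$ has a representative
$\Gamma:S\to\Omega^iG$ such that each $\Gamma(s)$ is joined to the constant
cube by a walk of length $r$.

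\emph{Step 3: lifting.} Let $\rho:\tilde G\to G$ be the cover that unwinds the
$5$-cycle. Thus $\tilde G$ is a reflexive line with an octahedron attached at
every fifth vertex. Fix a basepoint $\tilde y$ over $y$. The map $\rho$ is
bijective on neighborhoods. A closed walk of length at most $4$ in $G$ has
winding number zero. Hence the ends of a walk of length at most $3$ in
$\tilde G$ are adjacent whenever their images are.

Let $\delta\sim\delta'$ in $\Omega^i\tilde G$, and let $\gamma\sim\rho\delta$
in $\Omega^iG$. Define $\tilde\gamma(u)$ to be the neighbor of $\delta(u)$
over $\gamma(u)$. This is a cube, since it equals $\tilde y$ outside the
supports of $\gamma$ and $\delta$. For $u\sim v$, the walk
$\tilde\gamma(u),\delta(u),\delta'(u),\delta(v)$ shows that
$\tilde\gamma(u)\sim\delta(v)$. So $\tilde\gamma\sim\delta$. If $\gamma$ is
looped, the walk $\tilde\gamma(u),\delta(v),\tilde\gamma(v)$ shows that
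$\tilde\gamma$ is looped. A cube has at most one looped lift, because $\N^i$
is connected.

Apply this along the walks of Step 2, starting at the constant cube. Each
$\Gamma(s)$ has a looped lift with values in the ball $B$ of radius $r$ about
$\tilde y$. For $s\sim s'$, apply it again with $\delta$ the lift of
$\Gamma(s)$ and $\gamma=\Gamma(s')$. By uniqueness, the lifts of $\Gamma(s)$
and $\Gamma(s')$ are adjacent. So $\Gamma$ factors through $\Omega^iB$.

\emph{Step 4: the contradiction.} Every element of $\pi_1(\Delta\Omega^iG)$ is
represented by a pointed map from a reflexive cycle, and homotopic maps
represent the same element. By Steps 2 and 3,
$\pi_1(\Delta\Omega^iB)\to\pi_1(\Delta\Omega^iG)$ is onto. By
Theorem~\ref{thm:doc}, so is $\pi_{i+1}(\Delta B)\to\pi_{i+1}(\Delta G)$.
Since $\Delta\tilde G\to\Delta G$ is a covering, so is
$\pi_{i+1}(\Delta B)\to\pi_{i+1}(\Delta\tilde G)$.

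But $\Delta\tilde G$ is a line with infinitely many $2$-spheres attached.
Collapse everything except two spheres disjoint from $\Delta B$. This gives a
map to $\mathbb S^2\vee\mathbb S^2$ that is constant on $\Delta B$ and onto on
homotopy groups. It follows that $\pi_{i+1}(\mathbb S^2\vee\mathbb S^2)=0$.
This is false: by Hilton's theorem \cite{Hil}, that group has
$\pi_{i+1}(\mathbb S^{i+1})$ as a direct summand.
\end{proof}

We turn to the fiber sequence. Let $C$ be the reflexive cycle on
$\mathbb Z/4$. Any graph $P$ that is to serve as a graph of based paths should
at least have $\Hom(C,P)$ connected. Graphs are unmarked in the next theorem.
It applies to pointed graphs through $\Hom(T,P)=\Hom_*(T_*,P)$.

\begin{thm}\label{thm:nopath}
Let $G$ be the reflexive graph with vertices $y$ and $a_j,b_j$ for
$j\in\mathbb Z/4$, and with edges $a_ja_{j+1}$, $b_jb_{j+1}$, $b_ja_j$,
$b_ja_{j+1}$ and $yb_j$. Let $p:P\to G$ be a graph map such that $P$ has a
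looped vertex over $y$ and $\Hom(C,P)$ is connected. Then there is a graph $T$
with at most $9|V(P)|$ vertices such that $\Hom(T,P)\to\Hom(T,G)$ does not
satisfy condition (B).
\end{thm}

\begin{proof}
The only common neighbor of $a_{j-1}$, $a_j$ and $a_{j+1}$ is $a_j$. So the
map $\iota:C\to G$, $j\mapsto a_j$, is adjacent to no other map and is not
homotopic to a constant. It follows that $\iota$ does not lift to $P$. We
assume (B) for a suitable $T$ and construct a lift.

Let $P^\circ$ be the subgraph of $P$ induced by the looped vertices. The
vertices of $T$ are the pairs $(w,v)$ with $w\in V(P^\circ)$ and $v\sim p(w)$.
Declare $(w,v)\sim(w',v')$ if $w\sim w'$ and each of $p(w),v$ is adjacent to
each of $p(w'),v'$. Then $T$ is reflexive. Define $\alpha\le\alpha'$ in
$\Hom(T,G)$ by
\[
\alpha(w,v)=\{v\},\qquad\alpha'(w,v)=\{p(w),v\}.
\]
The projection $F_0(w,v)=w$ lies in the fiber over $\alpha'$. By (B), there is
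a homotopy $F_0\sim\dots\sim F_m=\tau$ in that fiber, with $m\ge1$ and
$p\tau(w,v)=v$. These maps take values in $P^\circ$, because $T$ is reflexive.

Put $h_s(w)=F_s(w,p(w))$ and $\sigma=h_m$. The $h_s$ form a homotopy of
self-maps of $P^\circ$ with $h_0=\id$ and $ph_s=p$. Lemma~\ref{lem:shift}
gives self-maps $W$ and $U$ of $P^\circ$ with
\[
pW=pU=p,\qquad W\sim\sigma W,\qquad U\sim U\sigma.
\]

Suppose that $w\sim w'$ in $P^\circ$ lie over $b_j$ and $b_{j+1}$. Then
$(w,b_j)\sim(w',a_{j+1})$ in $T$, so $\sigma w$ is adjacent to
$w''=\tau(w',a_{j+1})$. Next, $(\sigma w,a_j)\sim(w'',a_{j+1})$ in $T$, since
$b_j$ and $a_j$ are both adjacent to $a_{j+1}=p(w'')$. Applying $\tau$ gives
\begin{equation}\label{eq:twist}
\tau(\sigma w,a_j)\sim\sigma\tau(w',a_{j+1}).
\end{equation}

Let $z$ be a looped vertex over $y$. Put $z_j=\tau(z,b_j)$ and
$d_j=\tau(\sigma Wz_j,a_j)$. We have $z_j\sim z_{j+1}$, and hence
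$Wz_j\sim\sigma Wz_{j+1}$. With $w=Wz_j$ and $w'=\sigma Wz_{j+1}$, relation
\eqref{eq:twist} reads $d_j\sim\sigma d_{j+1}$. Apply the adjacent maps
$U\sigma$ and $U$ to the two sides to get $U\sigma d_j\sim U\sigma d_{j+1}$.
Thus $j\mapsto U\sigma d_j$ is a graph map $C\to P$ that lifts $\iota$, a
contradiction.
\end{proof}

Taking $P=G^I$, we see that Dochtermann's endpoint map fails condition (B) for
some countable $T$. The theorem also shows that Theorem~\ref{thm:les} needs
its restriction to bounded length, and that no single $\kappa$ serves all $T$
in Proposition~\ref{prop:kappa}.

\section{Concluding remarks}

For pointed graphs we have the implications
\[
\text{finite}\ \Longrightarrow\ \text{almost contractible}\
\Longrightarrow\ \text{bounded},
\]
and by Example~\ref{ex:main} neither can be reversed. The first class is the
one treated in \cite{DocGro}. The second is the exact range, among countable
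graphs, of the loop graph $\Omega G$. The third is the exact range, among all
graphs, of the best possible loop graph. Beyond it the homotopy groups are
still given by Corollary~\ref{cor:groups}, as the classes of bounded length.

Two questions about the original constructions remain open here. First, for
uncountable $T$, the maps $\theta_i$ are bijective for all $G$ if every
exhaustion contains a null set, and only if $T$ is bounded. We do not know
whether the condition on exhaustions is necessary. Our proof uses the fact
that functions carry finite sets to finite sets, in (N1) and in
Lemma~\ref{lem:desuspend}, and the terms of a general exhaustion have no such
property. Second, we have not characterized the graphs $T$ for which
$\Hom_*(T,G^I)\to\Hom_*(T,G)$ satisfies condition (B) for every $G$. This
class contains all locally finite graphs but not all countable ones.

\end{document}
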